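\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}

\title{Random Polynomials Are Optimally Hard to Approximate\\ over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over every fixed finite field $\F_q$, a random $n$-variate polynomial of fixed degree $d$ has expected correlation $O(n^{(d-1)/2}q^{-n/2})$ with its best approximation of lower degree. This is the standard bound for a completely random function, and its exponent $n/2$ is optimal. The exponent previously known was $\Omega(n/d)$. The result extends to all degrees and to arbitrary weights on the inputs, where it is tight up to a factor subpolynomial in the number of monomials of degree less than $d$.
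\end{abstract}

\section{Introduction}

In 2008, Ben-Eliezer, Hod, and Lovett \cite{BHL12} proved that ``random low-degree polynomials are hard to approximate.'' We determine how hard, over every finite field.

\begin{theorem}\label{thm:main}
Fix a prime power $q$, a nontrivial additive character $\psi$ of $\F_q$, and an integer $d\ge2$. If $P:\F_q^n\to\F_q$ is a uniformly random polynomial of degree at most $d$, then
\[
\E_P\left[\max_{\deg Q<d}\Big|\E_{x\sim\F_q^n}\,\psi\big(P(x)-Q(x)\big)\Big|\right]=O\!\left(n^{(d-1)/2}\,q^{-n/2}\right).
\]
\end{theorem}

By Parseval's identity the maximum is at least $q^{-n/2}$ for every function $P$, so the exponent cannot be improved. Our proof follows an entropy potential as the variables are fixed, and controls its growth with a Kakeya inequality. The same argument handles growing degrees and arbitrary input distributions. We first describe the setting and the earlier work.

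\subsection{Motivation}

The correlation of a function with low-degree polynomials is a basic measure of average-case hardness, with applications to circuit lower bounds and pseudorandom generators \cite{Vio22}. Let $K$ be the dimension of the space of polynomial functions of degree less than $d$ on $\F_q^n$. For fixed $d$ we have $K=\Theta(n^{d-1})$. Hoeffding's inequality and a union bound show that a uniformly random function has correlation $O(\sqrt{K/q^n})$ with this space.

A random function, however, takes $q^n$ field elements to describe, and its degree is close to the largest possible. This leads to the question we study:
\begin{center}
\emph{How much degree does a function need in order to be as hard as a random one?}
\end{center}
The degree must be at least $d$. We show that over every fixed field, degree $d$ is enough.

\subsubsection*{Codes and Exponential Sums}

In coding theory, the question concerns the covering radius of one Reed--Muller code inside the next. The sphere-covering argument produces a word at relative distance $1-1/q-O(\sqrt{K/q^n})$ from the code of order $d-1$. We ask whether such a word can be found in the code of order $d$. A direct count does not answer this, since the larger code is a tiny subset of the ambient space.

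In number theory, the question concerns cancellation that is uniform in the lower-order terms. Suppose that $d$ is coprime to $q$ and that the leading form of $P$ defines a smooth projective hypersurface. Deligne \cite{Del74} proved that $|\sum_x\psi(P(x))|\le(d-1)^nq^{n/2}$, whatever the lower-order terms are. When $q$ is fixed and $d\ge3$, the factor $(d-1)^n$ changes the exponent, and for $q\le(d-1)^2$ the bound is trivial. Theorem~\ref{thm:main} replaces this factor by a polynomial in $n$, for $99\%$ of all leading forms and in every characteristic.

\subsubsection*{The Correlation of Random Polynomials}

Arguments based on Gowers norms give correlation bounds whose exponent decays exponentially in $d$ \cite{VW08}. Over $\F_2$, Ben-Eliezer, Hod, and Lovett \cite{BHL12} obtained the bound $2^{-\Omega(n/d)}$ for $d$ up to a small constant times $n$. They proved a strong tail bound on the bias of a random polynomial and took a union bound over the approximators. Beame, Oveis Gharan, and Yang \cite{BOY20} extended the tail bound to odd prime fields, again at the scale $q^{-\Omega(n/d)}$. Alrabiah, Goodman, Mosheiff, and Ribeiro \cite{AGMR24} extended the binary tail bound to weak sources.

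Bhrushundi, Harsha, Hatami, Kopparty, and Kumar \cite{BHH+18} observed that the exponent $n/d$ cannot be beaten by $d$-linear forms, and pointed out that it might not be tight for general polynomials. Exponentially small correlation bounds for explicit functions were recently proved in \cite{CHL+26}, but the hard functions there have much larger degree than the approximators. For a gap of one in the degree, recent work still takes $2^{-\Omega(n/d)}$ as the benchmark \cite{More26}.

\subsection{Our Results}

Our bounds hold with arbitrary weights on the inputs. For $f:\F_q^n\to\C$ and a polynomial $P$, let
\[
M(f,P)=\max_{\deg Q<d}\Big|\sum_{x\in\F_q^n}f(x)\,\psi\big(P(x)-Q(x)\big)\Big|,
\qquad \|f\|_2^2=\sum_x|f(x)|^2 .
\]
In the next three theorems, $n\ge1$ and $d\ge2$ are arbitrary, $P$ is a uniformly random polynomial of degree at most $d$, and $C$ is a constant that depends only on $q$. We write
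\[
\gamma=\min\big\{d,\sqrt{\log K}\big\}.
\]

\begin{theorem}[Theorem~\ref{thm:main} generalized]\label{thm:general}
For every $f:\F_q^n\to\C$,
\[
\E_P\big[M(f,P)\big]\le C^{\gamma}\sqrt K\,\|f\|_2 .
\]
\end{theorem}

Theorem~\ref{thm:main} is the case $f\equiv q^{-n}$. The factor $C^\gamma$ is a constant when $d$ is fixed, and it is $K^{o(1)}$ for all $d$. The same proof gives a tail bound.

\begin{theorem}\label{thm:tail}
For every nonzero $f:\F_q^n\to\C$ and every $r\ge1$,
\[
\Pr_P\Big[M(f,P)\ge r\cdot C^{\gamma}\sqrt K\,\|f\|_2\Big]\le\frac1{r^2}.
\]
\end{theorem}

Theorem~\ref{thm:general} is tight up to the factor $C^\gamma$. Indeed, there is a set of $K$ points on which polynomials of degree less than $d$ take arbitrary values. If $f$ is its indicator, then $M(f,P)=K=\sqrt K\|f\|_2$ for every $P$. For constant $f$ we prove only the lower bound $\|f\|_2$ from Parseval's identity, and we do not claim that the factor $\sqrt K$ is needed there.

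We record two consequences. The first bounds the covering radius discussed above. The second shows that, for $d=o(n)$, polynomials of degree $d$ extract from varieties defined in lower degree at every min-entropy rate above $1/2$.

\begin{theorem}\label{thm:apps}
\begin{enumerate}
\item For every distribution $\mu$ on $\F_q^n$ and every function $G:\F_q^n\to\F_q$,
\[
\E_P\left[\max_{\deg Q<d}\Big|\Pr_{x\sim\mu}\big[G(x)+P(x)=Q(x)\big]-\frac1q\Big|\right]\le C^\gamma\sqrt K\,\|\mu\|_2 .
\]
In particular, some polynomial of degree at most $d$ has Hamming distance at least $(1-1/q)q^n-C^\gamma\sqrt{Kq^n}$ from every polynomial of degree less than $d$.
\item With probability at least $0.99$ over $P$, the following holds for every $b\in\F_q$ and every nonempty $Y\subseteq\F_q^n$ that is the common zero set of polynomials of degree less than $d$:
\[
\Big|\Pr_{x\sim Y}[P(x)=b]-\frac1q\Big|\le\frac{100\,C^\gamma\sqrt{Kq^n}}{|Y|}.
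\]
\end{enumerate}
\end{theorem}

\subsubsection*{Comparison with the Earlier Bounds}

The bounds of \cite{BHL12,BOY20} fail with far smaller probability than ours, and Theorem~\ref{thm:tail} does not subsume them in that respect. Our gain is in the size of the correlation, and in the range of fields and degrees. For fixed $q$ and uniform inputs, the expected correlation is
\begin{itemize}
\item $O(n^{(d-1)/2}q^{-n/2})$ when $d$ is fixed;
\item $q^{-n/2+o(n)}$ when $d=o(n)$, where the earlier bound is $q^{-\Omega(n/d)}$;
\item $e^{-\Omega(n)}$ when $d\le(1/2-\eps)(q-1)n$ for a fixed $\eps>0$. For $d$ linear in $n$, the earlier bound is at best a constant.
\end{itemize}
The last item holds because $K/q^n$ is the probability that $n$ independent uniform elements of $\{0,\dots,q-1\}$ sum to less than $d$, and this probability is exponentially small.

\subsection{Proof Overview}

Choose a random leading form, and complete it with the lower-order terms that maximize the bias. The resulting random polynomial $Z$ has an exactly uniform leading form, and its entropy falls short of the maximum by at most $K\ln q$. We call this shortfall the \emph{deficiency}. Our potential $\Phi_t$ is the total deficiency of the $q^t$ polynomials obtained by fixing $t$ variables of $Z$. Thus $\Phi_0\le K\ln q$, while Pinsker's inequality bounds the correlation by $O(\sqrt{\Phi_n/q^n})$. We want to show that the potential barely grows.

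Over $\F_2$ it does not grow at all, which makes that case easy. The two restrictions of $Z$ differ by a derivative, and the leading form of that derivative is uniform. The resulting inequality is an entropy version of the two-way merging step in the potential arguments of \cite{GHSZ02,LW21,JKZ25}. As noted in \cite{DLM+26}, that step depends on the field being binary.

All of our work goes into the case $q\ge3$. There, the coefficients of degree $d-1$ of the $q$ restrictions lie on a line, whose direction is uniform but whose base point is adversarial. The points of a random line are only pairwise independent. This allows growth by a factor $q/2$ per variable, which gives $2^{-n/2}$ in place of $q^{-n/2}$. Some growth really can occur, because small Kakeya sets exist.

We therefore fix a \emph{window} of $k$ variables at once. After suitable conditioning, the $q^k$ restrictions form a $k$-dimensional flat, and Kakeya sets for such flats are very dense \cite{KLSS11}. From this we derive an entropy inequality that charges one constant factor for the whole window, plus an error term measuring how far the directions are from uniform. The directions for one layer of coefficients come from the layer above it. An induction over the layers then gives $\Phi_t\le e^{O(\sqrt t)}\Phi_0$. Kakeya-type bounds have also been used for linear hashing and lattice coverings; see \cite{DD22,Lun26} and the references there.

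Two further ideas reduce the loss to $C^\gamma$. First, a random window meets only a $kd/n$ fraction of the monomials. By Shearer's inequality the error term is then harmless for $k$ as large as $\frac12\log_q(n/2d)$. Second, we stop after $t=O(\log K)$ variables. At that depth a typical restriction is nearly uniform, and a second moment bound applies to it. The contribution of the exceptional restrictions is an instance of the same problem in fewer variables, multiplied by a small factor.

\section{Preliminaries}

\subsection{Notation}

Throughout, $\F=\F_q$, the character $\psi$ is fixed, and $d\ge2$. From now on, constants depend only on $q$. We write $\log$ and $\ln$ for logarithms to the bases $2$ and $e$.

We identify functions $\F^j\to\F$ with polynomials in which every variable has degree at most $q-1$. Invertible linear changes of variables preserve degree. Let $\cP_j$ be the space of polynomials of degree at most $d$ in $j$ variables, so $\cP_0=\F$. The letter $K$ always denotes the number of monomials of degree less than $d$ in $n$ variables. It bounds the corresponding number in $j\le n$ variables, and $n+1\le K\le\binom{n+d-1}{d-1}$.

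The \emph{leading form} of $P\in\cP_j$ is its part of degree exactly $d$, which may be zero. For $f:\F^j\to\C$ we put
\[
F(f,P)=\sum_xf(x)\psi(P(x)).
\]
Note that $M(f,P)$ depends on $P$ only through its leading form. A \emph{selector} is a function $w:\cP_j\to[0,1]$ that also depends only on the leading form. Unless we say otherwise, $P$ is uniform in $\cP_j$.

\subsection{Inequalities}

Let $X$ be a random element of a finite vector space $V$, and let $W$ be a random variable with finitely many values. The \emph{deficiency} of $X$ given $W$ is
\[
D(X\mid W)=\ln|V|-H(X\mid W),
\]
where entropy is measured in nats. The \emph{density} of $X$ is $\rho(v)=|V|\Pr[X=v]$, so $D(X)=\E\ln\rho(X)$. We use the following standard properties, often without comment.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item Deficiencies are nonnegative, and $D(X,Y\mid W)=D(X\mid W)+D(Y\mid X,W)$. Hence deleting coordinates cannot increase the deficiency, and $D(Y\mid X)\le D(X,Y)$.
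\item Conditioning on more information cannot decrease the deficiency. Adding a function of $W$ to $X$ does not change $D(X\mid W)$.
\item $\sum_iD(X_i\mid W)\le D(X_1,\dots,X_m\mid W)$.
\item $D(X)$ is convex in the law of $X$.
\item (Pinsker) If $V=\F$, then $|\E\psi(X)|\le\sqrt{2D(X)}$.
\end{enumerate}
\end{fact}

We also need Shearer's inequality in the following form.

\begin{fact}\label{fact:shearer}
Let $J$ be a random subset of $[m]$ that contains each element with probability at most $\theta$. For $X=(X_1,\dots,X_m)$ we have $\E_J\,D(X_J\mid W)\le\theta D(X\mid W)$.
\end{fact}

\begin{proof}
For each fixed $J$, the chain rule gives $D(X_J\mid W)\le\sum_{i\in J}D(X_i\mid X_{<i},W)$. Average over $J$ and apply the chain rule again.
\end{proof}

The proof of the next fact is in Appendix~\ref{app}.

\begin{fact}\label{fact:moments}
For every $f:\F^j\to\C$,
\[
\E F(f,P)=0,\qquad \E|F(f,P)|^2=\|f\|_2^2,\qquad \E|F(f,P)|^4\le(q+1)\|f\|_2^4 .
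\]
\end{fact}

\subsection{Kakeya Sets}

Our one deep input is a theorem of Kopparty, Lev, Saraf, and Sudan, proved by the method of multiplicities.

\begin{fact}[{\cite[Theorem 1]{KLSS11}}]\label{fact:klss}
Let $s\ge k\ge1$. If $S\subseteq\F^s$ contains a translate of every $k$-dimensional subspace, then
\[
|S|\ge\big(1+(q-1)q^{-k}\big)^{-s}q^s .
\]
In particular, $|S|/q^s\ge\exp(-(q-1)s/q^k)$.
\end{fact}

\section{Introducing the Entropy Potential}

Call a random polynomial $Z\in\cP_j$ \emph{admissible} if its leading form is uniformly distributed. For $y\in\F^t$, let $Z_y\in\cP_{j-t}$ be the polynomial $Z_y(x)=Z(x,y)$. The leading form of $Z_y$ consists of the degree-$d$ terms of $Z$ that involve only $x$. Hence every restriction of an admissible polynomial is admissible.

\begin{definition}
Let $Z\in\cP_j$ be admissible. For $i\ge0$, let $Z^{(i)}$ be the vector of coefficients of $Z$ on the monomials of degree at least $d-i$. For $0\le t\le j$, define
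\[
\Phi_t(Z)=\sum_{y\in\F^t}D(Z_y),\qquad
\Phi^{(i)}_t(Z)=\sum_{y\in\F^t}D\big((Z_y)^{(i)}\big).
\]
\end{definition}

Thus $Z^{(0)}$ is the leading form, $\Phi^{(0)}_t=0$, and $\Phi^{(i)}_t=\Phi_t$ for $i\ge d$. Fixing variables in two stages gives
\begin{equation}\label{eq:stages}
\Phi^{(i)}_{t+k}(Z)=\sum_{y\in\F^t}\Phi^{(i)}_k(Z_y).
\end{equation}

The first lemma turns a large correlation into a biased polynomial with small initial potential.

\begin{lemma}\label{lem:plant}
Let $j\le n$, let $f:\F^j\to\C$, and let $w$ be a selector with $\E w(P)=\delta$. There is an admissible $Z\in\cP_j$, within total variation distance $\delta$ of uniform, such that
\[
D(Z)\le\delta K\ln q
\qquad\text{and}\qquad
\E\big[w(P)M(f,P)\big]\le6\,\big|\E F(f,Z)\big| .
\]
\end{lemma}

\begin{proof}
For each leading form $L$, choose a polynomial $L^*$ with that leading form and a number $\omega_L\in\{\pm1,\pm\sqrt{-1}\}$ such that $\operatorname{Re}(\omega_LF(f,L^*))\ge M(f,L)/\sqrt2$. For one of the four values $\omega$, the selector $w'(L)=w(L)\mathbf 1[\omega_L=\omega]$ satisfies $\E[w'M]\ge\E[wM]/4$.

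To sample $Z$, choose a uniform leading form $L$. With probability $w'(L)$ put $Z=L^*$. Otherwise let $Z$ be uniform among the polynomials with leading form $L$. Then $Z$ is admissible and within distance $\E w'\le\delta$ of uniform. By convexity, its deficiency given $L$ is at most $\delta K\ln q$, and this equals $D(Z)$ because $L$ is uniform.

In the second branch the constant term is uniform, so that branch contributes zero to $\E F(f,Z)$. Hence
\[
|\E F(f,Z)|\ge\E\big[w'(L)\operatorname{Re}(\omega F(f,L^*))\big]\ge\frac{\E[wM]}{4\sqrt2}.\qedhere
\]
\end{proof}

The second lemma shows that bias forces the final potential to be large.

\begin{lemma}\label{lem:pinsker}
If $Z\in\cP_n$ is admissible, then $|\E F(f,Z)|\le\sqrt{2\Phi_n(Z)}\,\|f\|_2$.
\end{lemma}

\begin{proof}
By Pinsker's inequality, the left side is at most $\sum_x|f(x)|\sqrt{2D(Z(x))}$. Now apply Cauchy--Schwarz.
\end{proof}

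It remains to compare $\Phi_n$ with $\Phi_0$. We begin by showing that only the top few layers of coefficients can make the potential grow.

\begin{lemma}\label{lem:one}
If $Z\in\cP_j$ is admissible and $t<j$, then $\Phi_{t+1}(Z)\le\Phi_t(Z)+\Phi^{(q-2)}_{t+1}(Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:stages} we may assume $t=0$, so that $y$ is a single variable. Write $Z=U+R$, where $R$ contains the monomials $x^uy^e$ with $|u|\le d-q+1$, and $U$ contains the others. Then $U_y$ and $R_y$ are the parts of $Z_y$ of degree at least $d-q+2$ and at most $d-q+1$, respectively.

If $|u|\le d-q+1$, then $x^uy^e$ has degree at most $d$ for every $e\le q-1$. By interpolation in $y$, the map $R\mapsto(R_y)_{y\in\F}$ is therefore a bijection onto all $q$-tuples of polynomials of degree at most $d-q+1$. Since $U_y$ is a function of $U$,
\[
\sum_yD(R_y\mid U_y)\le\sum_yD(R_y\mid U)\le D(R\mid U)\le D(Z).
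\]
Finally, $D(Z_y)=D(U_y)+D(R_y\mid U_y)$ and $\sum_yD(U_y)=\Phi^{(q-2)}_1(Z)$.
\end{proof}

\begin{remark}\label{rem:growth}
For $q=2$ the last term in Lemma~\ref{lem:one} vanishes. For odd $q$, growth occurs already for affine polynomials. If $a\in\F$ is uniform, then $Z(y)=ay+a^2$ has deficiency $\ln q$. Each value $Z(y)$ is a shifted square, so $\sum_yD(Z(y))=(q-1)\ln2>\ln q$.
\end{remark}

\section{Warmup: The Optimal Exponent}

In this section we prove Theorem~\ref{thm:general} with $e^{O(\sqrt n)}$ in place of $C^\gamma$. This already gives the optimal exponent. Put
\[
\kappa=\frac{q-1}{\ln q}\ge1 .
\]

\subsection{An Entropic Kakeya Inequality}

For $A=(A_1,\dots,A_k)\in V^k$ and $y\in\F^k$, write $Ay=\sum_ay_aA_a$.

\begin{theorem}\label{thm:kakeya}
Let $V$ be a finite vector space over $\F$ and let $k\ge1$. For jointly distributed $X\in V$, $A\in V^k$, and $W$,
\[
\sum_{y\in\F^k}D(X+Ay\mid W)\le\kappa\,D(X\mid A,W)+q^kD(A\mid W).
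\]
\end{theorem}

The constant $\kappa$ depends on neither $k$ nor $\dim V$. For odd $q$, Remark~\ref{rem:growth} shows that it is optimal up to the factor $\ln2$. We pass between sets and entropies by tensor powers and random linear maps, as Green and Ruzsa \cite{GR19} did for lines. We also use the random rotation trick, for which see \cite{KLSS11}. Related entropic bounds appear in \cite{DDL19}. We first prove a statement about sets.

\begin{lemma}\label{lem:sets}
Let $T\subseteq V$ and $\alpha,\beta\in(0,1]$. Call $A\in V^k$ rich if $x+A\F^k\subseteq T$ for at least a $\beta$ fraction of all $x\in V$. If at least an $\alpha$ fraction of all $A$ are rich, then with $s=k+\lceil\log_q(1/\beta)\rceil$ we have
\[
\frac{|T|}{|V|}\ge\frac{\alpha}{20\,sk\ln q}\exp\left(-\frac{(q-1)s}{q^k}\right).
\]
\end{lemma}

\begin{proof}
Let $\phi:\F^s\to V$ be a uniformly random affine map. Fix a $k$-dimensional subspace $U\le\F^s$, a basis $u_1,\dots,u_k$ of $U$, and a complement $U'$. The tuple $A=(\phi(u_a)-\phi(0))_{a\le k}$ is uniform in $V^k$. Given $A$, the points $\phi(z)$ for $z\in U'$ are uniform and pairwise independent.

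Condition on a rich $A$, and let $Y$ count the $z\in U'$ with $\phi(z)+A\F^k\subseteq T$. Then $\E Y\ge\beta q^{s-k}\ge1$ and $\E Y^2\le\E Y+(\E Y)^2$, so $\Pr[Y>0]\ge1/2$. Hence $\phi^{-1}(T)$ contains a translate of $U$ with probability at least $\alpha/2$.

Now take
\[
r=\left\lceil\frac{2(sk\ln q+2)}{\alpha}\right\rceil\le\frac{10\,sk\ln q}{\alpha}
\]
independent copies $\phi_1,\dots,\phi_r$, and put $S=\bigcup_i\phi_i^{-1}(T)$. There are at most $q^{sk}$ subspaces $U$. So $S$ contains a translate of each of them, except with probability $q^{sk}e^{-r\alpha/2}\le e^{-2}$. By Markov's inequality, $|S|/q^s\le2r|T|/|V|$ with probability at least $1/2$. Some choice of the maps has both properties, and Fact~\ref{fact:klss} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
By conditioning on each value of $W$, we may assume that $W$ is constant. Put $m=q^k$ and $\sigma=\sum_yD(X+Ay)$. For a large integer $N$, take independent copies $(X^{i,u},A^{i,u})$ of $(X,A)$, indexed by $i\in[N]$ and $u\in\F^k$. Define
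\[
\bX=\big(X^{i,u}+A^{i,u}u\big)_{i,u}\in V^{Nm},\qquad
\bA=\big(A^{i,u}\big)_{i,u}\in(V^{Nm})^k .
\]
The $(i,u)$ coordinate of $\bX+\bA y$ is distributed as $X+A(u+y)$. Therefore
\[
D(\bX+\bA y)=N\sigma\ \text{ for every }y,\qquad
D(\bA)=Nm\,D(A),\qquad
D(\bX\mid\bA)=Nm\,D(X\mid A).
\]
Each of these $m+2$ quantities is the mean of the logarithm of a density or conditional density, evaluated at the random point. Each such logarithm is a sum of $Nm$ independent bounded terms. Let $\cE$ be the event that all $m+2$ logarithms are within $\eps=N^{2/3}$ of their means. This event is determined by $(\bX,\bA)$, and Chebyshev's inequality gives $\Pr[\cE]\ge3/4$ for large $N$.

Let $T\subseteq V^{Nm}$ be the set of points at which, for some $y$, the density of $\bX+\bA y$ is at least $e^{N\sigma-\eps}$. Then
\begin{equation}\label{eq:Tsmall}
|T|/|V^{Nm}|\le m\,e^{-N\sigma+\eps},
\end{equation}
and on $\cE$ the whole flat $\bX+\bA\F^k$ lies in $T$.

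Call a value of $\bA$ good if $\cE$ has conditional probability at least $1/2$ given that value. The good values have total probability at least $1/2$, and each has density at most $e^{NmD(A)+\eps}$. So they form at least a fraction
\[
\alpha=\tfrac12e^{-NmD(A)-\eps}
\]
of all tuples. Given a good value of $\bA$, the values of $\bX$ for which $\cE$ holds have conditional probability at least $1/2$, and each has conditional density at most $e^{NmD(X\mid A)+\eps}$. So they form at least a fraction
\[
\beta=\tfrac12e^{-NmD(X\mid A)-\eps}
\]
of all points. Lemma~\ref{lem:sets} now applies, with $s=NmD(X\mid A)/\ln q+o(N)$. Together with \eqref{eq:Tsmall}, it gives
\[
-N\sigma\ge-Nm\,D(A)-N\kappa\,D(X\mid A)-o(N).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\subsection{Fixing a Window of Variables}

We now apply Theorem~\ref{thm:kakeya} to the restrictions of a polynomial. For a set $J$ of monomials, $Z_J$ denotes the vector of coefficients of $Z$ on $J$.

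\begin{lemma}\label{lem:window}
Let $Z\in\cP_j$ be admissible, $1\le k\le j$, and $i\ge1$. Let $J$ be the set of monomials that have degree in $[d-i+1,d-1]$ and involve at least one of the last $k$ variables. Then
\[
\Phi^{(i)}_k(Z)\le\kappa\,D\big(Z^{(i)}\big)+q^kD\big(Z_J\mid Z^{(0)}\big).
\]
\end{lemma}

\begin{proof}
Let $y=(y_1,\dots,y_k)$ be the last $k$ variables and let $x$ be the others. Let $V$ be the span of the monomials $x^u$ with $d-i\le|u|\le d-1$. We single out three disjoint groups of coordinates of $Z^{(i)}$:
\begin{itemize}
\item $X\in V$ lists the coefficients of $x^u$ for $d-i\le|u|\le d-1$;
\item $A\in V^k$, where $A_a$ lists the coefficients of $x^uy_a$ for the same $u$;
\item $W$ lists the coefficients of $x^u$ for $|u|=d$, and of $x^uy^e$ for $|u|\ge d-i$ and $|e|\ge2$.
\end{itemize}
The leading form of $Z_y$ is uniform and is part of $W$. The rest of $(Z_y)^{(i)}$ equals $X+Ay$ plus a function of $W$ and $y$. Hence
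\[
D\big((Z_y)^{(i)}\big)\le D(X+Ay\mid W).
\]
Sum over $y$ and apply Theorem~\ref{thm:kakeya}. For the first resulting term, $D(X\mid A,W)\le D(Z^{(i)})$. For the second, every coordinate of $(A,W)$ belongs to a monomial that has degree $d$ or lies in $J$. Since $Z^{(0)}$ is uniform,
\[
D(A\mid W)\le D(A,W)\le D\big(Z^{(0)},Z_J\big)=D\big(Z_J\mid Z^{(0)}\big).\qedhere
\]
\end{proof}

\subsection{Bounding the Growth of the Potential}

\begin{lemma}\label{lem:growth}
There is a constant $C_1\ge1$ such that $\Phi_t(Z)\le C_1^{\sqrt t}D(Z)$ for every admissible $Z\in\cP_j$ and all $0\le t\le j$.
\end{lemma}

\begin{proof}
Assume $t\ge1$ and put $k=\lceil\sqrt t\rceil$. In Lemma~\ref{lem:window} we have $D(Z_J\mid Z^{(0)})\le D(Z^{(i-1)})$. Summing over restrictions with \eqref{eq:stages}, we get, for $i\ge1$ and $1\le k'\le\min\{k,j-t'\}$,
\[
\Phi^{(i)}_{t'+k'}\le\kappa\,\Phi^{(i)}_{t'}+q^{k}\,\Phi^{(i-1)}_{t'} .
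\]
Recall that $\Phi^{(0)}_{t'}=0$ and $\Phi^{(i)}_0\le D(Z)$. Induction on $m$ shows that if $t'$ is a sum of $m$ positive integers, each at most $k$, then
\[
\Phi^{(i)}_{t'}\le\kappa^m(1+mq^k)^i\,D(Z).
\]
Every $t'\le t$ has such a representation with $m\le k$. Applying Lemma~\ref{lem:one} $t$ times gives
\[
\Phi_t\le D(Z)+\sum_{t'=1}^t\Phi^{(q-2)}_{t'}\le\Big(1+t\,\kappa^k(1+kq^k)^{q-2}\Big)D(Z).
\]
The factor in parentheses is $e^{O(\sqrt t)}$.
\end{proof}

\begin{theorem}\label{thm:warmup}
For every $f:\F^n\to\C$ we have $\E M(f,P)\le e^{O(\sqrt n)}\sqrt K\,\|f\|_2$.
\end{theorem}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:plant} with $w\equiv1$. Lemmas~\ref{lem:pinsker} and~\ref{lem:growth} give
\[
\E M(f,P)\le6\big(2C_1^{\sqrt n}K\ln q\big)^{1/2}\|f\|_2 .\qedhere
\]
\end{proof}

\section{Optimal Correlation}

The loss in Theorem~\ref{thm:warmup} comes from following the potential through all $n$ variables. We now stop after $O(\log K)$ of them, and we choose them at random.

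If $Z\in\cP_j$ is admissible and $g\in\mathrm{GL}_j(\F)$, then $Z\circ g$ is admissible, with the same deficiency and the same distance from uniform. Define
\[
\Psi_t(Z)=\E_{g\sim\mathrm{GL}_j(\F)}\,\Phi_t(Z\circ g).
\]
Lemma~\ref{lem:growth} holds for $\Psi_t$ as well.

\subsection{A Sharper Growth Bound}

\begin{lemma}\label{lem:shearer}
Let $Z\in\cP_n$ be admissible. If $t\le n/2$ and $k\ge1$ satisfies $kq^k\le n/(2d)$, then
\[
\Psi_t(Z)\le(\kappa+1)^{\lceil t/k\rceil}D(Z).
\]
\end{lemma}

\begin{proof}
Consider an admissible $Z'\in\cP_j$ with $j\ge n/2$, and let $1\le k'\le k$. Permute its variables at random and apply Lemma~\ref{lem:window} with $i=d$. A monomial of degree less than $d$ involves fewer than $d$ variables, so it meets the window with probability at most $k'd/j$. By Fact~\ref{fact:shearer}, the expected value of $\Phi_{k'}$ is at most
\[
\Big(\kappa+q^{k'}\frac{k'd}j\Big)D(Z')\le(\kappa+1)D(Z').
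\]
A uniform element of $\mathrm{GL}_j(\F)$ stays uniform when composed with a permutation, so $\Psi_{k'}(Z')\le(\kappa+1)D(Z')$.

Similarly, a uniform $g\in\mathrm{GL}_n(\F)$ stays uniform when composed with an invertible map of the first $n-t'$ variables. By \eqref{eq:stages}, for $t'+k'\le t$,
\[
\Psi_{t'+k'}(Z)=\E_g\sum_{y\in\F^{t'}}\Psi_{k'}\big((Z\circ g)_y\big)\le(\kappa+1)\Psi_{t'}(Z).
\]
Iterate this $\lceil t/k\rceil$ times.
\end{proof}

\subsection{Stopping Early}

To handle the restrictions that remain, we track a weak-type bound. For $0\le j\le n$, let $\cB_j$ be the least number such that
\begin{equation}\label{eq:B}
\E\big[w(P)M(f,P)\big]\le\cB_j\,(\E w)^{3/4}\,\|f\|_2
\end{equation}
for all $f:\F^j\to\C$ and all selectors $w$. Cauchy--Schwarz gives $\cB_j\le q^{j/2}$. Put $\cB=\max_{j\le n}\cB_j$.

For a function $f$, let $f'$ be obtained from $f$ by replacing one value of largest modulus by zero.

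\begin{lemma}\label{lem:block}
Let $j\le n$, and let $Z\in\cP_j$ be admissible and within total variation distance $\delta\le1$ of uniform. Then
\[
|\E F(f,Z)|\le\min\Big\{4\sqrt{D(Z)},\ 2q\,\delta^{3/4}\Big\}\|f\|_2+2\cB\,D(Z)^{3/4}\|f'\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $Z$, and write $\rho-1=u+v$ with
\[
u=\min\{\rho-1,1\},\qquad v=\max\{\rho-2,0\}.
\]
Expectations of $\rho$, $u$, and $v$ are over uniform $P$. We have $D(Z)=\E h(\rho)$, where $h(z)=z\ln z-z+1$. Now $h(1)=h'(1)=0$, $h''\ge1/2$ on $(0,2]$, and $h'\ge1/2$ on $[2,\infty)$. Hence $h(\rho)\ge u^2/4+v/2$. Writing $\eta=\E v$, we obtain
\[
\E u^2\le4D(Z),\qquad \eta\le2D(Z).
\]
The bound on the total variation distance gives $\E|u|\le2\delta$ and $\eta\le\delta$.

Since $\E F(f,P)=0$, we have $\E F(f,Z)=\E[uF(f,P)]+\E[vF(f,P)]$. For the first term, use Fact~\ref{fact:moments} with Cauchy--Schwarz, or with H\"older's inequality and $|u|\le1$. This gives
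\[
|\E[uF(f,P)]|\le\min\Big\{2\sqrt{D(Z)},\ (2\delta)^{3/4}(q+1)^{1/4}\Big\}\|f\|_2 .
\]
For the second term, let $w$ be the conditional expectation of $v$ given the leading form. By admissibility, the conditional expectation of $\rho$ is $1$. As $0\le v\le\rho$, the function $w$ is a selector, and $\E w=\eta$. Since $|F(f,P)|\le\|f\|_2+M(f',P)$, inequality \eqref{eq:B} gives
\[
|\E[vF(f,P)]|\le\eta\|f\|_2+\cB\,\eta^{3/4}\|f'\|_2 .
\]
To finish, use $\eta\le\sqrt\eta\le\sqrt{2D(Z)}$ and $\eta\le\delta^{3/4}$ in the first summand, and $\eta\le2D(Z)$ in the second. The constants follow from $2+\sqrt2\le4$ and $2^{3/4}(q+1)^{1/4}+1\le2q$.
\end{proof}

We apply this lemma on all cosets of a random subspace. Such a subspace spreads out the weight of $f$, and this makes the second term small.

\begin{lemma}\label{lem:round}
Let $t\le j\le n$, and let $Z\in\cP_j$ be admissible and within total variation distance $\delta\le1$ of uniform. With $\Psi=\Psi_t(Z)$,
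\[
|\E F(f,Z)|\le\Big(\min\big\{4\sqrt\Psi,\ 2q^{1+t/2}\delta^{3/4}\big\}+2\cB\,\Psi^{3/4}q^{-t/4}\Big)\|f\|_2 .
\]
\end{lemma}

\begin{proof}
For $g\in\mathrm{GL}_j(\F)$ and $y\in\F^t$, put $f_{g,y}=(f\circ g)_y$, $Z_{g,y}=(Z\circ g)_y$, and $D_{g,y}=D(Z_{g,y})$. For every $g$,
\[
F(f,Z)=\sum_yF(f_{g,y},Z_{g,y}),\qquad \sum_y\|f_{g,y}\|_2^2=\|f\|_2^2 .
\]
Each $Z_{g,y}$ is admissible and within distance $\delta$ of uniform. Apply Lemma~\ref{lem:block} to each summand and average over $g$. By Cauchy--Schwarz,
\[
\E_g\sum_y\sqrt{D_{g,y}}\,\|f_{g,y}\|_2\le\sqrt\Psi\,\|f\|_2
\qquad\text{and}\qquad
\sum_y\|f_{g,y}\|_2\le q^{t/2}\|f\|_2 .
\]
These two bounds give the minimum in the statement. By H\"older's inequality, the remaining terms contribute at most
\[
2\cB\,\Psi^{3/4}\Big(\E_g\sum_y\|f_{g,y}'\|_2^4\Big)^{1/4}.
\]

If $a_1\ge a_2\ge\dots\ge0$ is a finite sequence, then $(\sum_{i\ge2}a_i)^2\le\sum_{i\ne i'}a_ia_{i'}$. Therefore $\sum_y\|f'_{g,y}\|_2^4$ is at most the sum of $|f(x)|^2|f(x')|^2$ over ordered pairs $x\ne x'$ in the same coset of $g(\F^{j-t}\times\{0\})$. This is a uniformly random subspace of codimension $t$, so it contains $x-x'$ with probability at most $q^{-t}$. Hence
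\[
\E_g\sum_y\|f_{g,y}'\|_2^4\le q^{-t}\|f\|_2^4 .\qedhere
\]
\end{proof}

\subsection{Applying the Bounds to the Correlation}

We use Lemma~\ref{lem:round} twice. The first use is a contraction argument that bounds $\cB$.

\begin{lemma}\label{lem:apriori}
$\cB\le K^{O(1)}$.
\end{lemma}

\begin{proof}
Since $K\ge2$, there is a positive integer $t=O(\log K)$ such that
\[
12\big(C_1^{\sqrt t}K\ln q\big)^{3/4}q^{-t/4}\le\tfrac12 .
\]
If $j<t$, then $\cB_j\le q^{t/2}$. Suppose instead that $t\le j\le n$. Given $f$ and a selector $w$ of mean $\delta$, take $Z$ from Lemma~\ref{lem:plant}. Lemma~\ref{lem:growth} gives $\Psi_t(Z)\le C_1^{\sqrt t}\delta K\ln q$. By Lemma~\ref{lem:round},
\[
\E[wM]\le\Big(12q^{1+t/2}+\tfrac12\cB\Big)\delta^{3/4}\|f\|_2 .
\]
In both cases $\cB_j\le12q^{1+t/2}+\cB/2$. Since $\cB$ is finite, it follows that $\cB\le24q^{1+t/2}=K^{O(1)}$.
\end{proof}

The second use gives the sharp bound, from which our main results follow.

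\begin{theorem}\label{thm:selector}
There is a constant $C$ such that for every $f:\F^n\to\C$ and every selector $w$,
\[
\E\big[w(P)M(f,P)\big]\le C^\gamma\sqrt{K\cdot\E w}\ \|f\|_2 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:apriori}, there is a positive integer $t_0=O(\log K)$ such that
\begin{equation}\label{eq:t0}
\cB\big(C_1^{\sqrt{t_0}}K\ln q\big)^{1/4}q^{-t_0/4}\le1 .
\end{equation}
Let $t=\min\{n,t_0\}$ and $\delta=\E w$, and take $Z$ from Lemma~\ref{lem:plant}. We claim that
\begin{equation}\label{eq:bias}
|\E F(f,Z)|\le6\sqrt{\Psi_t(Z)}\,\|f\|_2 .
\end{equation}
If $t=n$, this follows from Lemma~\ref{lem:pinsker}, because $\Psi_n=\Phi_n$. Otherwise, Lemma~\ref{lem:growth} and \eqref{eq:t0} give $\cB\,\Psi_t^{1/4}q^{-t/4}\le1$, and the claim follows from Lemma~\ref{lem:round}.

Next we show that
\begin{equation}\label{eq:loss}
\Psi_t(Z)\le e^{O(\gamma)}D(Z).
\end{equation}
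Lemma~\ref{lem:growth} gives the factor $e^{O(\sqrt{\log K})}$, so it remains to obtain the factor $e^{O(d)}$. Let $R$ be a large constant, and consider two cases.

\medskip\noindent\textbf{Case 1: $n\le Rd$.} Here $\sqrt t\le n\le Rd$, and Lemma~\ref{lem:growth} suffices.

\medskip\noindent\textbf{Case 2: $n>Rd$.} We have $K\le\binom{n+d}d\le(e(1+n/d))^d$, so $t=O(d\log(n/d))$. If $R$ is large enough, then $t\le n/2$, and the integer
\[
k=\Big\lfloor\tfrac12\log_q\frac n{2d}\Big\rfloor
\]
is positive and of order $\log(n/d)$. Moreover, $kq^k\le q^{2k}\le n/(2d)$. Lemma~\ref{lem:shearer} gives the factor $(\kappa+1)^{\lceil t/k\rceil}=e^{O(d)}$.

\medskip
This proves \eqref{eq:loss}. Combining it with \eqref{eq:bias} and Lemma~\ref{lem:plant}, we get
\[
\E[wM]\le36\big(e^{O(\gamma)}\delta K\ln q\big)^{1/2}\|f\|_2 .
\]
Since $\gamma\ge1$, all constants can be absorbed into $C^\gamma$.
\end{proof}

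\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:general}, and~\ref{thm:tail}]
Taking $w\equiv1$ in Theorem~\ref{thm:selector} gives Theorem~\ref{thm:general}. Theorem~\ref{thm:main} follows with $f\equiv q^{-n}$, since $\|f\|_2=q^{-n/2}$, $\gamma\le d$, and $K\le(n+1)^{d-1}$.

For Theorem~\ref{thm:tail}, put $B=C^\gamma\sqrt K\|f\|_2$. Let $w$ be the indicator of the event $M(f,P)\ge rB$, and let $\delta$ be its probability. Then $rB\delta\le\E[wM]\le B\sqrt\delta$, so $\delta\le r^{-2}$.
\end{proof}

\section{Agreement and Extraction}

Both parts of Theorem~\ref{thm:apps} use the identity
\begin{equation}\label{eq:fourier}
\mathbf 1[z=0]-\frac1q=\frac1q\sum_{a\in\F\setminus\{0\}}\psi(az),
\end{equation}
together with the fact that $aP$ is uniform in $\cP_n$ for each $a\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
For the first part, put $f_a(x)=\mu(x)\psi(aG(x))$, so that $\|f_a\|_2=\|\mu\|_2$. By \eqref{eq:fourier}, for every $Q$ of degree less than $d$,
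\[
\Big|\Pr_{x\sim\mu}[G(x)+P(x)=Q(x)]-\frac1q\Big|\le\frac1q\sum_{a\ne0}M(f_a,aP).
\]
Take expectations and apply Theorem~\ref{thm:general}. The statement about Hamming distance is the case where $G=0$ and $\mu$ is uniform.

For the second part, let $Q$ be uniform in the linear span of the polynomials defining $Y$. Then $\mathbf 1_Y(x)=\E_Q\psi(-Q(x))$, and hence
\[
\Big|\sum_{x\in Y}\psi(aP(x))\Big|\le M(\mathbf 1,aP),
\]
where $\mathbf 1$ is the constant function $1$. By \eqref{eq:fourier}, for all $Y$ and $b$,
\[
\Big|\Pr_{x\sim Y}[P(x)=b]-\frac1q\Big|\le\frac1{|Y|}\cdot\frac1q\sum_{a\ne0}M(\mathbf 1,aP).
\]
The quantity $\frac1q\sum_{a\ne0}M(\mathbf 1,aP)$ depends on neither $Y$ nor $b$, and by Theorem~\ref{thm:general} its expectation is at most $C^\gamma\sqrt{Kq^n}$. Markov's inequality completes the proof.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Fact~\ref{fact:moments}: Moments of a Random Polynomial}

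\begin{proof}
If $\lambda$ is an $\F$-linear functional on $\cP_j$, then $\E\psi(\lambda(P))$ equals $1$ when $\lambda=0$, and equals $0$ otherwise. The functionals $P\mapsto P(x)$ and $P\mapsto P(x)-P(x')$, for $x\ne x'$, are nonzero. This gives the first two moments.

The fourth moment is at most the sum of $|f(x_1)f(x_2)f(x_3)f(x_4)|$ over the quadruples that satisfy
\[
R(x_1)+R(x_2)=R(x_3)+R(x_4)\qquad\text{for all }R\in\cP_j .
\]
Taking $R$ linear shows that such a quadruple has the form $(x,\,x+a+b,\,x+a,\,x+b)$. Taking $R=\ell\ell'$, a product of two linear forms, shows that $\ell(a)\ell'(b)+\ell(b)\ell'(a)=0$. If $a$ and $b$ were linearly independent, we could choose $\ell(a)=\ell'(b)=1$ and $\ell(b)=\ell'(a)=0$, which is a contradiction. So either $a=0$, or $b=ca$ for some $c\in\F$.

The quadruples with $a=0$ contribute $\|f\|_2^4$. For each fixed $c$, the quadruples with $b=ca$ contribute at most
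\[
\sum_{x,a}|f(x)f(x+a)|\cdot|f(x+ca)f(x+ca+a)|\le\|f\|_2^4,
\]
by Cauchy--Schwarz and the change of variables $x\mapsto x+ca$. The total is at most $(q+1)\|f\|_2^4$.
\end{proof}

\end{document}
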